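\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremp}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\HD}{HD}

\title{Weak $\eps$-nets over lattices have exponent linear in the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak $\eps$-nets for convex sets when the given points and the net must both lie in a discrete set $S\subset\R^d$. For $S=\Z^d$ we show that $\Omega(\eps^{-d/8})$ points can be necessary, so the optimal exponent is $\Theta(d)$. The same holds for differences of lattices, and for the Hadwiger--Debrunner numbers of $\Z^d$ when $q\ge 2^{d+1}$ is fixed. The best earlier lower bound for weak nets had an exponent of order $\sqrt d$. The proof lifts a point--hyperplane configuration to a lattice in which each point has its own prime denominator.
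\end{abstract}

\section{Introduction}

Among the consequences of Tverberg's theorem, few have been as influential as the existence of weak $\eps$-nets.

\begin{theoremp}[Alon, B\'ar\'any, F\"uredi and Kleitman 1992 \cite{ABFK}]
For every finite $P\subset\R^d$ and every $0<\eps\le1$, there is a set of $O_d(\eps^{-(d+1)})$ points that meets every convex set containing at least $\eps|P|$ points of $P$.
\end{theoremp}

This is the key step in the $(p,q)$ theorem of Alon and Kleitman \cite{AK}, and the correct exponent is a central open question in combinatorial convexity. The upper bound was lowered to $d+o(1)$ in \cite{CEG,MW}, and then by Rubin \cite{Rubin} to roughly $d-1/2$ for large $d$. For a long time the best lower bound was the $\Omega(\eps^{-1}\log^{d-1}(1/\eps))$ of Bukh, Matou\v sek and Nivasch \cite{BMN}, and the truth was generally believed to be only slightly superlinear \cite[Section 7.5]{BK}. Bhore, Browne and Zheng \cite{BBZ} recently refuted this belief, with a lower bound of exponent $\sqrt{d/2}+O(1)$. Thus even the order of growth of the exponent is unknown.

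The question has a counterpart over the integer lattice, in which $P$ and the net both consist of lattice points. Such nets underlie the $(p,q)$ theorems for convex lattice sets \cite{AKMM,BM}; see also \cite{MY}. De Loera, La Haye, Rolnick and Sober\'on \cite{DLRS} proved a Tverberg theorem over every discrete set with finite Helly number. By the same approach, Rolnick and Sober\'on \cite{RS} obtained nets of size $O(\eps^{-(d+1)})$ inside any such set. In this article we show that, over lattices, an exponent linear in $d$ cannot be avoided. We begin with the case of $\Z^d$.

\begin{corollary}[Weak nets over $\Z^d$]\label{cor:Z}
For every $d\ge2$ there is a constant $c_d>0$ with the following property. For every $0<\eps\le1$ there is a finite set $P\subset\Z^d$ such that at least $c_d\,\eps^{-d/8}$ lattice points are needed to meet all convex sets containing at least $\eps|P|$ points of $P$.
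\end{corollary}

To give the general statements we need two parameters. As in \cite{DLRS}, the \emph{quantitative Helly number} $\h_S(k)$ of a discrete set $S\subset\R^d$ is the least $h$ such that a finite family of convex sets has $k$ common points in $S$ whenever every subfamily of at most $h$ members does. Doignon \cite{Doignon} proved that $\h_{\Z^d}(1)=2^d$.

\begin{definition}
Let $P$ be a finite nonempty subset of a discrete set $S\subset\R^d$. A \emph{weak $(\eps,k)$-net for $P$ over $S$} is a set $W\subset S$ such that $|W\cap C|\ge k$ for every convex set $C$ with $|C\cap P|\ge\max\{\eps|P|,k\}$. We denote by $\W_S(\eps,k)$ the least integer such that every $P$ has a net of at most this size, and we put $\W_S(\eps)=\W_S(\eps,1)$.
\end{definition}

Our main result is proved in Section \ref{sec:main}.

\begin{theorem}[Lower bound over lattices]\label{thm:main}
Let $u\ge1$ and $d\ge4u+2$ be integers. Suppose that $S\subseteq\Z^d$ contains a translate of $\ell\Z^d$ for some positive integer $\ell$. Then, for all $0<\eps\le1$,
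\[
\W_S(\eps)\ge c\,\eps^{-(u+2)/2},
\]
where $c>0$ depends only on $u$.
\end{theorem}

For $d\ge6$, the choice $u=\lfloor(d-2)/4\rfloor$ gives an exponent of at least $(d+3)/8$. For $d\le5$, the exponent $d/8$ already follows from the bound $\W_S(\eps)\ge\lfloor1/\eps\rfloor$, given by points on a line. This proves Corollary \ref{cor:Z}.

In the other direction, the argument of Matou\v sek and Wagner \cite{MW} adapts to discrete sets. It gives an exponent that depends neither on the Helly number nor on $k$. For comparison, \cite{RS} obtains the exponent $\max\{kd,d+1\}$ in a closely related formulation.

\begin{theorem}[Upper bound over discrete sets]\label{thm:upper}
Let $d\ge2$ and let $S\subset\R^d$ be discrete with $\h_S(k)<\infty$. For every $\delta>0$ we have $\W_S(\eps,k)=O(\eps^{-d-\delta})$, with a constant depending only on $d,k,\delta$ and $\h_S(k)$. When $k=1$, the bound also holds for multisets $P$.
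\end{theorem}

Together, the two theorems determine the order of the exponent for the main family of sets studied in \cite{DLRS}.

\begin{corollary}[Differences of lattices]\label{cor:diff}
Let $d\ge2$, let $L_1,\dots,L_m$ be sublattices of $\Z^d$, and suppose that $S=\Z^d\setminus(L_1\cup\dots\cup L_m)$ is nonempty. For every fixed $k\ge1$ and $\delta>0$,
\[
\Omega(\eps^{-d/8})\le\W_S(\eps,k)\le O(\eps^{-d-\delta}).
\]
\end{corollary}

Finally, a finite family of convex sets, with repetitions allowed, has the \emph{integer $(p,q)$ property} if it has at least $p$ members, each contains a lattice point, and among any $p$ members some $q$ share a lattice point. Let $\HD_{\Z^d}(p,q)$ be the least number of lattice points that always suffices to pierce such a family.

\begin{corollary}[Hadwiger--Debrunner numbers over $\Z^d$]\label{cor:HD}
For $d\ge2$ and all $p\ge q\ge d+1$, we have $\HD_{\Z^d}(p,q)\ge c_d\,(p/q)^{d/8}$. For each fixed $q\ge2^{d+1}$, we also have $\HD_{\Z^d}(p,q)=O(p^{2d})$.
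\end{corollary}

The new ideas are all in the lower bound. They use the arithmetic of the lattice in an essential way, and they do not improve the lower bound of \cite{BBZ} for nets of arbitrary real points. We return to this in Section \ref{sec:future}.

\section{Discrete quantitative weak nets}\label{sec:upper}

In this section we prove Theorem \ref{thm:upper} and deduce Corollaries \ref{cor:diff} and \ref{cor:HD}. We say that a hyperplane \emph{splits} a set if the set has a point in each of the two open halfspaces it bounds. We use the following form of the simplicial partition theorem.

\begin{theoremp}[Matou\v sek \cite{Mat}]
For each $d\ge2$ there is a constant $\kappa_d$ with the following property. Let $r\ge2$ be an integer and let $P$ be a set of at least $2r$ points in $\R^d$. Then $P$ can be partitioned into at most $r$ nonempty classes, each of size at most $4|P|/r$, so that every hyperplane splits at most $\kappa_d r^{1-1/d}$ classes.
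\end{theoremp}

The statement extends to multisets. Perturb the copies to distinct points, and choose a partition of the labels that occurs for a sequence of perturbations tending to zero. A class that is split by a given hyperplane remains split after a small perturbation, so this partition works for the multiset.

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $f(\eps)$ be the worst-case size of a smallest net, with multisets allowed if $k=1$. Thus $f(\eps)=0$ for $\eps>1$. For an integer $r$, put
\[
h=\h_S(k),\qquad t=\lfloor\kappa_dr^{1-1/d}\rfloor,\qquad L=ht+k,\qquad \lambda=\frac{r}{4L}.
\]
Since $\lambda$ grows like $r^{1/d}$, we can fix $r$ so that $\lambda\ge2$ and $\lambda^{d+\delta}\ge2r$. In particular $L\le r$.

If $\eps|P|<2kr$, then $P$ is itself a net, of size at most $2kr/\eps$. Otherwise, take the partition $P_1,P_2,\dots$ given above and choose a point $y_j$ in each class $P_j$.

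Let $J$ be a set of at least $L$ class indices. Consider the sets $\conv\{y_j:j\in J\setminus J'\}$, where $J'\subset J$ and $|J'|\le t$. Any $h$ of them share at least $k$ of the points $y_j$, and these points are distinct when $k\ge2$. Hence there is a set $Z_J$ of $k$ points of $S$ contained in all of them. This is the depth argument of \cite{DLRS}.

\textbf{Claim.} If a convex set $C$ meets $P_j$ for every $j\in J$, then $Z_J\subset C$.

Otherwise, some hyperplane strictly separates a point $z\in Z_J$ from $\conv(C\cap P)$. Let $J'$ consist of those $j\in J$ for which $y_j$ lies in the open halfspace containing $z$. All of these classes are split, so $|J'|\le t$. But $z\notin\conv\{y_j:j\in J\setminus J'\}$, which contradicts the choice of $Z_J$.

Now let $W$ be the union of all the sets $Z_J$ and of a smallest weak $(\lambda\eps,k)$-net for each class. Suppose that $|C\cap P|\ge\eps|P|$. If $C$ meets at least $L$ classes, it contains some $Z_J$. If not, some class satisfies
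\[
|C\cap P_j|\ge\eps|P|/L\ge\max\{\lambda\eps|P_j|,k\},
\]
so $C$ contains $k$ points of the net for that class. Therefore
\[
f(\eps)\le\max\{2kr/\eps,\ rf(\lambda\eps)+k2^r\}.
\]
Since $r\lambda^{-d-\delta}\le1/2$, induction on $\lfloor\log_\lambda(1/\eps)\rfloor$ gives $f(\eps)\le k2^{r+1}\eps^{-d-\delta}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:diff}]
It is shown in \cite{DLRS} that $\h_S(k)\le(2^{m+1}k+1)^d$, so Theorem \ref{thm:upper} applies.

For the lower bound, fix $x\in S$. The image of $x$ in the finitely generated abelian group $\Z^d/L_i$ is nonzero, so it is not divisible by some positive integer $\ell_i$. With $\ell=\ell_1\cdots\ell_m$, we get $x+\ell\Z^d\subset S$. Theorem \ref{thm:main} and the remark following it now give $\W_S(\eps)=\Omega(\eps^{-d/8})$.

It remains to compare the values of $k$. A set $P$ with $\eps|P|<k$ has a weak $(\eps,1)$-net of size less than $k/\eps$, namely itself. For every other $P$, a weak $(\eps,k)$-net is a weak $(\eps,1)$-net. Thus $\W_S(\eps)\le\max\{k/\eps,\W_S(\eps,k)\}$, which settles the case $d>8$. For $d\le8$, a long set of collinear points gives $\W_S(\eps,k)=\Omega(1/\eps)$.
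\end{proof}

The passage from nets to $(p,q)$ theorems is standard \cite{AK,AKMM,KST}. We include it to keep track of the exponents.

\begin{proof}[Proof of Corollary \ref{cor:HD}]
Let $\eps=q/p$, and take $P$ from Corollary \ref{cor:Z}. Consider the convex hulls of all subsets of $P$ of size at least $\eps|P|$, repeated if there are fewer than $p$ of them. By averaging, among any $p$ of these hulls some $q$ share a point of $P$. A piercing set for this family is a weak net for $P$, which proves the lower bound.

For the upper bound, put $h=2^d$ and fix $q\ge2h$. Let $\mathcal F$ have the integer $(p,q)$ property. We may assume that its members are bounded, by intersecting them with a large ball.

Let $\mathcal G$ be a multiset of $n$ members of $\mathcal F$, with $n$ large. Any $pq$ members of $\mathcal G$ include either $q$ copies of one member of $\mathcal F$ or $p$ different members. In both cases some $q$ of them share a lattice point. Hence at least $\binom nq/\binom{pq}q$ of the $q$-tuples in $\mathcal G$ share a lattice point.

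For such a tuple, let $z$ be its lexicographically smallest common lattice point. Apply Doignon's theorem to the tuple together with the convex set of points lexicographically smaller than $z$. It follows that $z$ is also the smallest common lattice point of some $h-1$ members of the tuple. By the pigeonhole principle, one $(h-1)$-tuple plays this role for $\Omega(n^{q-h+1}p^{-q})$ of the $q$-tuples. Its point $z$ then lies in $\Omega(np^{-\theta})$ members of $\mathcal G$, where $\theta=q/(q-h+1)<2$.

By linear programming duality, there is a finite multiset of lattice points of which every member of $\mathcal F$ contains a fraction $\Omega(p^{-\theta})$. Theorem \ref{thm:upper}, with $\theta(d+\delta)\le2d$, completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We first describe the plan. We construct a set $X$ of integer points and a family of hyperplanes, each containing many points of $X$. It will have the property that a flat lying on many of the hyperplanes contains only a few points of $X$. We then lift $X$ to a set $P$ in a lattice of higher dimension, in such a way that every lattice point of $\conv P$ above one of these flats leaves the convex hull when a single point of $P$ is deleted. Each point of a net is then useful for very few hyperplanes, or else can be neutralized by one deletion.

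The first ingredient is a \emph{subspace-evasive} set, in the sense of Pudl\'ak and R\"odl \cite{PR}. Such sets have been used to construct point--hyperplane incidences in \cite{BrK,ST}. The usual random construction is enough for us.

\begin{lemma}\label{lem:evasive}
Let $u\ge1$, let $n=3u-1$, and let $R$ be a prime. There is a set $A\subset\{0,\dots,R-1\}^n$ of $R^u$ points such that no flat of dimension at most $u-1$ contains $2u$ points of $A$.
\end{lemma}

\begin{proof}
For $u=1$, any $R$ distinct points will do. Let $u\ge2$, and choose a sequence of $M=R^u$ independent uniform points of $\mathbb F_R^n$. The probability that two of them coincide is at most $\binom M2R^{-n}\le R^{1-u}/2\le1/4$.

Suppose that $2u$ terms of the sequence lie in a flat of dimension at most $u-1$ over $\mathbb F_R$. Then at least $u$ of these terms lie in the affine hull of their predecessors among the $2u$, and this hull has at most $R^{u-1}$ points. For a given choice of the $2u$ terms and of $u$ among them, the probability of this is at most $R^{u(u-1-n)}=R^{-2u^2}$. So the total probability is at most
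\[
\binom M{2u}\binom{2u}uR^{-2u^2}\le\frac1{(u!)^2}\le\frac14.
\]
Take a sequence for which neither event occurs, and let $A$ be its set of representatives in $\{0,\dots,R-1\}^n$. Reduction modulo $R$ does not increase the rank of an integer matrix, so $A$ has the required property over $\R$.
\end{proof}

With $A$ as above and $K=nR^2$, define
\[
X=A\times\{0,\dots,2K-1\}\subset\Z^{n+1}.
\]
Let $\mathcal H$ be the family of the $KR^n$ hyperplanes
\[
\{(x,y)\in\R^n\times\R:\ y=\langle v,x\rangle+b\},\qquad v\in\{0,\dots,R-1\}^n,\quad b\in\{0,\dots,K-1\}.
\]
Call a point of $\R^{n+1}$ \emph{rich} if it lies on more than $R^{n-u}$ members of $\mathcal H$. The \emph{excess} of a finite point set is the dimension of its space of affine dependences.

\begin{lemma}\label{lem:incidence}
The pair $(X,\mathcal H)$ has the following properties.
\begin{enumerate}
\item[(a)] Every member of $\mathcal H$ contains exactly $R^u$ points of $X$.
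\item[(b)] Every point lies on at most $|\mathcal H|/K$ members of $\mathcal H$.
\item[(c)] If $U$ is the intersection of all members of $\mathcal H$ through a rich point, then $X\cap U$ has excess at most $u-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0\le\langle v,x\rangle<K$ for $x\in A$, each hyperplane contains exactly one point of $X$ above each point of $A$. This proves (a). Hyperplanes of $\mathcal H$ through a common point have distinct slopes $v$, which proves (b).

For (c), note that a $j$-dimensional flat contains at most $R^j$ points of the grid $\{0,\dots,R-1\}^n$, because it projects injectively onto some $j$ coordinates. So the slopes of the hyperplanes through a rich point affinely span at least $n-u+1$ dimensions. The normal vectors $(v,-1)$ then have rank at least $n-u+2$, and $\dim U\le u-1$.

The projection $(x,y)\mapsto x$ is injective on $U$. It therefore maps $X\cap U$ to a set $A'\subset A$ with the same excess. Suppose that this excess is at least $u$, and let $j\le u-1$ be the dimension of the affine hull of $A'$. Then $|A'|\ge u+j+1$. Take $u+j+1$ points of $A'$ and add $u-1-j$ other points of $A$, which is possible because $|A|\ge2u$. The resulting $2u$ points span a flat of dimension at most $u-1$, contrary to Lemma \ref{lem:evasive}.
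\end{proof}

The next lemma is the main step. We write the coordinates of a point $z\in\R^d$ as $z_0,\dots,z_{d-1}$. For a fixed $e<d$, we use the central projection
\[
\pi(z)=(z_1/z_0,\dots,z_e/z_0),\qquad z_0>0.
\]

\begin{lemma}[Lifting to a lattice]\label{lem:lift}
Let $x_1,\dots,x_N\in\Z^e$ be distinct points, and let $\mathcal U$ be a finite family of rational flats in $\R^e$. Suppose that, for every $U\in\mathcal U$, the points $x_i$ lying in $U$ have excess at most $g$. Put $d=e+g+3$ and let $\ell$ be a positive integer.

Then there are a lattice $\Lambda\subset\R^d$ of rank $d$ and points $a_1,\dots,a_N\in\Lambda$, with positive first coordinates and $\pi(a_i)=x_i$, such that the following holds. Whenever
\[
z\in\ell^{-1}\Lambda\cap\conv\{a_1,\dots,a_N\}\quad\text{and}\quad\pi(z)\in U\text{ for some }U\in\mathcal U,
\]
there is an index $i$ with $z\notin\conv\{a_j:j\ne i\}$.
\end{lemma}

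Two of the new coordinates will grow very rapidly, as in the stretched constructions of \cite{BMN}. We have not seen the remaining device, a separate prime denominator for each point, used in this context.

\begin{proof}
For $U\in\mathcal U$, put $I_U=\{i:x_i\in U\}$. We make three choices, in order.

\emph{Independence.} Choose $c_1,\dots,c_N\in\Z^g$ so that, for every $U$, the vectors
\[
y_i=(1,x_i,c_i)\in\Z^{d-2},\qquad i\in I_U,
\]
are linearly independent. For a single $U$, this asks that the map $(\lambda_i)\mapsto\sum\lambda_ic_i$ be injective on the space of affine dependences of $\{x_i:i\in I_U\}$. That space has dimension at most $g$, so the condition holds off the zero set of a nonzero polynomial in the $c_i$. The product of these finitely many polynomials is nonzero at some integer point.

By Cramer's rule and compactness, there are positive integers $\Delta$ and $B$ such that, for every $U$ and all real $\lambda_i$,
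\begin{align}
\sum_{i\in I_U}\lambda_iy_i\in\Z^{d-2}&\ \Longrightarrow\ \Delta\lambda_i\in\Z\ \text{ for all }i\in I_U,\label{eq:Delta}\\
\sum_{i\in I_U}\lambda_iy_i\in\conv\{0,y_1,\dots,y_N\}&\ \Longrightarrow\ |\lambda_i|\le B\ \text{ for all }i\in I_U.\label{eq:B}
\end{align}

\emph{Stretching.} Fix an integer $T>2\ell\Delta(1+2NB)$ and put
\[
Y_i=(y_i,T^i,T^{2i})\in\Z^d,\qquad E_U=\operatorname{span}\{Y_i:i\in I_U\}.
\]
The subspaces $E_U$ are rational. So there is $\eta>0$ such that, for every $U$, each integer vector outside $E_U$ is at distance at least $\eta$ from $E_U$.

\emph{Denominators.} For each $U$ and each $i\notin I_U$, fix a linear form $\phi_{U,i}$ in $z_0,\dots,z_e$, with integer coefficients, that vanishes on $\{1\}\times U$ but not at $(1,x_i)$. We regard it as a form on $\R^d$. Choose $Q$ so large that
\[
Q>|\phi_{U,i}(Y_i)|\ \text{ for all such }U\text{ and }i,\qquad Q>\frac{\ell}{\eta}\max_j\|Y_j\|,
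\]
and that the interval $[Q,2Q]$ contains $N$ distinct primes $\rho_1,\dots,\rho_N$. Define
\[
a_i=Y_i/\rho_i,\qquad\Lambda=\Z^d+\Z a_1+\dots+\Z a_N.
\]
This group lies between $\Z^d$ and $(\rho_1\cdots\rho_N)^{-1}\Z^d$, so it is a lattice of rank $d$. Clearly $\pi(a_i)=x_i$.

Now let $z$ and $U$ be as in the statement. Since $Q/\rho_j\le1$ for all $j$, we have
\begin{equation}\label{eq:small}
Qz\in\conv\{0,Y_1,\dots,Y_N\}.
\end{equation}

\textbf{Claim 1.} We can write $z=\sum_{i\in I_U}\alpha_ia_i$ with $\ell\Delta\alpha_i\in\Z$ for all $i\in I_U$.

Write $\ell z=w+\sum_{j=1}^Nn_ja_j$ with $w\in\Z^d$ and $n_j\in\Z$. Let $i\notin I_U$ and $\phi=\phi_{U,i}$. Since $\pi(z)\in U$, we have $\phi(z)=0$, that is,
\[
\phi(w)+\sum_{j=1}^N\frac{n_j\phi(Y_j)}{\rho_j}=0.
\]
Clearing denominators and reducing modulo $\rho_i$ shows that $\rho_i$ divides $n_i\phi(Y_i)$. As $0<|\phi(Y_i)|<\rho_i$, it divides $n_i$. Thus $n_ia_i$ is an integer vector, and it can be absorbed into $w$. Doing this for every $i\notin I_U$, we may assume that
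\[
\ell z=w+\sum_{i\in I_U}n_ia_i,\qquad w\in\Z^d.
\]
The last sum lies in $E_U$. So the distance from $w$ to $E_U$ is at most $\ell\|z\|$, which is less than $\eta$ by \eqref{eq:small} and the choice of $Q$. Hence $w\in E_U$, say $w=\sum_{i\in I_U}\omega_iY_i$. By \eqref{eq:Delta}, each $\Delta\omega_i$ is an integer. The claim follows with $\alpha_i=(n_i+\rho_i\omega_i)/\ell$.

Since $z_0>0$, not all of the $\alpha_j$ vanish. Let $i$ be the largest index in $I_U$ with $\alpha_i\ne0$.

\textbf{Claim 2.} We have $z\notin\conv\{a_j:j\ne i\}$.

Write $Qz=\sum_{j\in I_U}\lambda_jY_j$ with $\lambda_j=\alpha_jQ/\rho_j$. Claim 1 gives $|\lambda_i|\ge1/(2\ell\Delta)$. By \eqref{eq:small} and \eqref{eq:B}, we have $|\lambda_j|\le B$ for all $j\in I_U$. So the last two coordinates $s,t$ of $Qz$ satisfy
\begin{equation}\label{eq:st}
|s|\ge\frac{T^i}{2\ell\Delta}-NB\,T^{i-1},\qquad|t|\le NB\,T^{2i}.
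\end{equation}
Suppose that $z\in\conv\{a_j:j\ne i\}$. Then $Qz=\sum_{j\ne i}\mu_jY_j$ with $\mu_j\ge0$ and $\sum\mu_j\le1$. We have $T^j\le T^{i-1}$ for $j<i$, and $T^j\le T^{-i-1}T^{2j}$ for $j>i$. Therefore
\[
0\le s\le T^{i-1}+T^{-i-1}t\le(1+NB)\,T^{i-1}.
\]
Together with \eqref{eq:st}, this gives $T\le2\ell\Delta(1+2NB)$, contrary to the choice of $T$.
\end{proof}

We can now combine the lemmas.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=3u-1$, let $R$ be a prime, and take $X$ and $\mathcal H$ as above. Write $X=\{x_1,\dots,x_N\}$, so that $N=2KR^u$. Let $\mathcal U$ be the family of flats in Lemma \ref{lem:incidence}(c). It is finite, and its members are rational, because each is an intersection of hyperplanes from $\mathcal H$.

Apply Lemma \ref{lem:lift} with $e=3u$ and $g=d-3u-3$. This is allowed because $g\ge u-1$. We obtain a lattice $\Lambda$ and a set $P=\{a_1,\dots,a_N\}\subset\Lambda$.

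\textbf{Claim.} If $W\subset\ell^{-1}\Lambda$ and $|W|<KR^u/3$, then some subset of $P$ with at least $N/(4K)$ points has convex hull disjoint from $W$.

We may assume that $W\subset\conv P$. Let $W_1$ consist of the points $z\in W$ for which $\pi(z)$ is rich, and let $W_2=W\setminus W_1$. For each $z\in W_1$, Lemma \ref{lem:lift} provides an index $i(z)$ such that $z\notin\conv(P\setminus\{a_{i(z)}\})$. Let $D$ be the set of these indices.

Choose $H\in\mathcal H$ uniformly at random. The probability that $H$ contains $\pi(z)$ for some $z\in W_2$ is at most
\[
|W|\,\frac{R^{n-u}}{KR^n}<\frac13.
\]
By Lemma \ref{lem:incidence}(b), the expected number of $i\in D$ with $x_i\in H$ is at most $|W|/K<R^u/3$. By Markov's inequality, this number exceeds $R^u/2$ with probability less than $2/3$. So we can fix a hyperplane $H$ for which neither event occurs. Put
\[
P'=\{a_i:x_i\in H,\ i\notin D\}.
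\]
Lemma \ref{lem:incidence}(a) gives $|P'|\ge R^u/2=N/(4K)$. The hull $\conv P'$ misses $W_1$, because $P'$ contains no $a_i$ with $i\in D$. It also misses $W_2$, because $\pi(\conv P')\subset H$. This proves the claim.

To transfer the construction to $S$, let $x+\ell\Z^d\subset S$. Take a linear isomorphism $\psi$ of $\R^d$ with $\psi(\ell^{-1}\Lambda)=\Z^d$. Then $\psi(\Lambda)=\ell\Z^d$, so the affine map $z\mapsto x+\psi(z)$ sends $P$ into $S$. Its inverse sends $S$ into $\ell^{-1}\Lambda$. Since $K=nR^2$, the claim shows that
\[
\W_S(\eps)\ge\frac n3\,R^{u+2}\qquad\text{whenever}\qquad\eps\le\frac1{4nR^2}.
\]
If $\eps\le1/(16n)$, Bertrand's postulate gives a prime $R$ between $\frac12(4n\eps)^{-1/2}$ and $(4n\eps)^{-1/2}$. Therefore
\[
\W_S(\eps)\ge\frac n3\,(16n\eps)^{-(u+2)/2}.
\]
For larger $\eps$, the theorem follows from $\W_S(\eps)\ge1$ after decreasing the constant.
\end{proof}

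\section{Future directions}\label{sec:future}

We have found the order of growth of the exponent of weak nets over $\Z^d$, but not its leading constant, which we only locate between $1/8$ and $1$.

\begin{conjecture}
There is a constant $\beta$ such that
\[
\limsup_{\eps\to0}\frac{\log\W_{\Z^d}(\eps)}{\log(1/\eps)}=(\beta+o(1))\,d\qquad\text{as }d\to\infty.
\]
\end{conjecture}

The most important remaining question is whether the exponent is also linear in $d$ when the net may use arbitrary real points. Our construction does not answer it. The fibers of $\pi$ have positive dimension, and a real point above a rich flat can be moved within its fiber away from the boundary of $\conv P$. Lemma \ref{lem:lift} says only that the lattice contains no such points.

Theorem \ref{thm:main} does restrict how a better upper bound in $\R^d$ could be proved. The selection argument of \cite{ABFK} and the partition argument of \cite{MW} both work over $\Z^d$, as \cite{RS} and Section \ref{sec:upper} show. No argument that works over $\Z^d$ can give nets of size $\eps^{-o(d)}$.

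Finally, our lattice uses one prime for each point of $P$. After it is identified with $\Z^d$, the resulting bounds on the coordinates of $P$ are at least exponential in $1/\eps$. It would be interesting to know whether a linear exponent is still necessary for sets whose coordinates are bounded by a polynomial in $1/\eps$.

\end{document}
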